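# Metastability without reversibility or genericity: sharp bounds for low-lying spectra and transition laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bovier, Eckhoff, Gayrard and Klein determined the small eigenvalues, eigenfunctions and exit laws of metastable Markov chains that are reversible and non-degenerate. We remove both assumptions, and all dependence on the size of the state space. For any finite irreducible chain, the small eigenvalues agree with those of an explicit reduced chain up to a small relative error, on all time scales at once. The sequence of metastable points visited up to time $t$ has the law given by the reduced chain, up to a total variation error that is uniform in $t$ and in the number of metastable points. For reversible chains, each relaxation time of the reduced chain is correct up to an additive error with optimal constants. Examples show that the orders of the eigenvalue and total variation errors are optimal.

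## 1. Setting and previous results

Let $X$ be an irreducible Markov chain on a finite set $S$, with transition matrix $P$, and put $L=I-P$. Write
$$\tau_A=\min\{t\ge1:X_t\in A\},\qquad \sigma_A=\min\{t\ge0:X_t\in A\}.$$
Fix any $M\subset S$ with $|M|\ge2$, and put $\tau=\tau_M$, $\sigma=\sigma_M$. For $z\in S$ and $x,y\in M$ define
$$w_z=\mathbb E_z\tau,\qquad h=\max_{z\in S}w_z,\qquad p_{xy}=\mathbb P_x(X_\tau=y),\qquad H(z,y)=\mathbb P_z(X_\sigma=y).$$
Thus $Hf$ is the harmonic extension of a function $f$ on $M$.

The **reduced chain** $\hat X$ on $M$ jumps from $x$ to $y\ne x$ with probability $q_{xy}=p_{xy}/w_x$, and otherwise stays at $x$. It is irreducible. Let $\hat P$ be its transition matrix, and put
$$\hat L=I-\hat P,\qquad q_x=\sum_{y\ne x}q_{xy},\qquad q=\max_xq_x.$$
For $J\subsetneq M$, possibly empty, let $L_J$ and $\hat L_J$ be obtained by deleting the rows and columns in $J$.

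This reduction is familiar from milestoning [LLV, FL], and it preserves mean hitting times. Indeed, for $J\neq\emptyset$ the function $m(x)=\mathbb E_x\sigma_J$ satisfies $m(x)=w_x+\sum_yp_{xy}m(y)$ on $M\setminus J$, that is, $\hat L_Jm=1$. Hence
$$\mathbb E_x\sigma_J=\hat{\mathbb E}_x\sigma_J\quad(x\in M),\qquad\text{and in particular}\quad \mathbb E_x\tau_{M\setminus x}=1/q_x. \tag{1}$$
Our metastability parameter and error function are
$$\varepsilon=hq=\frac{\max_{z\in S}\mathbb E_z\tau_M}{\min_{x\in M}\mathbb E_x\tau_{M\setminus x}},\qquad \theta(u)=4u\log(1/u).$$

### The theorem of Bovier, Eckhoff, Gayrard and Klein

Theorem 1.3 of [BEGK] (see also [BdH, Chapter 8]) concerns chains reversible with respect to a measure $\mu$. Let $A(x)=\{z:H(z,x)=\max_yH(z,y)\}$ be the valley of $x$. The theorem assumes, for $z\in S$ and distinct $x,y\in M$, that
$$\mathbb P_z(\tau_M\le\tau_z)\ge b,\qquad \mathbb P_x(\tau_y<\tau_x)\le \frac1a,\qquad \delta_*:=\frac{|S||M|}{ab}\max_x\frac{\mu(x)}{\mu(A(x))}\to0. \tag{2}$$
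It also assumes *genericity*: the escape probabilities of different points of $M$ are of different orders. It concludes that there are exactly $|M|$ small eigenvalues, that the nonzero ones are asymptotic to inverse mean exit times, that the eigenfunctions are close to harmonic functions, and that the exit times are asymptotically exponential. Degenerate and non-reversible chains are not treated.

### Later results

* **Non-reversible, non-degenerate spectra.** Sharp eigenvalue asymptotics are known for Arrhenius rates with unique optimal W-graphs [GC], and for random Poincaré maps with a metastable hierarchy [BB]. There is also a preprint of Eckhoff on irreversible chains [E], which I have not been able to consult. Without a hierarchy, Berglund [Be] counts the exponentially small eigenvalues and bounds the gap above them.
* **Degenerate spectra.** These have been treated for reversible chains with a symmetry group [BD], and for semiclassical differential operators with a Gibbs density [Mi, BLM].
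* **Quantitative reversible theory.** Schlichting and Slowik [SS] removed the factor $|S|$. For two wells they obtain the spectral gap with relative error of order the square root of their metastability parameter. Galerkin eigenvalue errors are bounded in [DSS]. Fornace and Lindsey [FL] compare the semigroup with a lift of that of $\hat X$. Their a priori bound is of order $|M|/t$ times a trace-norm Nyström error.
* **Dynamics.** The martingale and resolvent methods [BL, LMS, KL] give weak convergence to a reduced chain on a fixed time scale, without a rate. Berglund [Be] approximates the trace process uniformly in time, for a fixed number of wells and under a large deviation principle. Miclo [Mc] gives a quantitative exponential law for a single exit time without reversibility.

## 2. Results

Eigenvalues are counted with algebraic multiplicity. Unless indicated otherwise, $C$ and $O(\cdot)$ involve absolute constants, and $\|\cdot\|$ is the supremum norm or its operator norm.

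Fix $J\subsetneq M$ and put $k=|M\setminus J|$. Let $\hat\lambda_1,\dots,\hat\lambda_n$ be the nonzero eigenvalues of $\hat L_J$. Here $n=k$ if $J\ne\emptyset$, and $n=k-1$ if $J=\emptyset$. Functions are extended by zero on $J$.

**Theorem 1 (spectrum of an arbitrary chain).**

**(a)** If $\varepsilon\le1/128$, then $L_J$ has exactly $k$ eigenvalues of modulus less than $4q$. All others have modulus greater than $1/(32h)$.

The remaining statements need no assumption on $\varepsilon$.

**(b)** Every eigenvalue $\lambda$ of $L_J$ with $0<h|\lambda|\le1/16$ satisfies
$$\prod_{i=1}^n\frac{|\lambda-\hat\lambda_i|}{|\lambda|+|\hat\lambda_i|}\le\bigl(1+\theta(h|\lambda|)\bigr)^k-1 .$$

**(c)** Call $j$ *slow* if $h|\hat\lambda_j|\le1/24$ and $\theta_j:=\theta(h|\hat\lambda_j|)\le100^{-n}$. Fix $g\in(0,1]$, and let $m_j$ be the number of $i$ with $|\hat\lambda_i-\hat\lambda_j|<g|\hat\lambda_j|$. There is an injection $j\mapsto\lambda_j$ from the slow indices into the multiset of eigenvalues of $L_J$ such that
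$$\Bigl|\frac{\lambda_j}{\hat\lambda_j}-1\Bigr|\le50\,\theta_j^{1/n}\qquad\text{and}\qquad\Bigl|\frac{\lambda_j}{\hat\lambda_j}-1\Bigr|\le C(n,g)\,\theta_j^{1/m_j}.$$

**(d)** If $j$ is slow and $m_j=1$, there are eigenfunctions $\phi$ for $\lambda_j$ and $\hat\phi$ for $\hat\lambda_j$ with $\|\hat\phi\|=1$ and $\|\phi-H\hat\phi\|\le C(n,g)\,\theta_j$.

Since $|\hat\lambda_j|\le2q$, all indices are slow once $\varepsilon$ is small in terms of $n$. Then (a) and (c) identify the whole low-lying spectrum. The eigenvalues may be complex, defective, or of widely different sizes. The error for each one is governed by its own size $h|\hat\lambda_j|$, which may be far smaller than $\varepsilon$.

The **itinerary** $\mathcal I_t$ of $X$ is the sequence of points of $M$ visited during $[0,t]$, with immediate repetitions erased. Define $\hat{\mathcal I}_t$ in the same way for $\hat X$.

**Theorem 2 (dynamics of an arbitrary chain).** If $\varepsilon\le1/2$ and both chains start at $x\in M$, then
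$$\sup_{t\ge0}\ d_{\rm TV}\bigl(\mathcal I_t,\hat{\mathcal I}_t\bigr)\le C\,\varepsilon\log(1/\varepsilon).$$
The constant is absolute. In particular, for every nonempty $J\subset M$ and $J'\subset J$,
$$\sup_t\bigl|\mathbb P_x(\sigma_J\le t,\ X_{\sigma_J}\in J')-\hat{\mathbb P}_x(\sigma_J\le t,\ \hat X_{\sigma_J}\in J')\bigr|\le C\varepsilon\log(1/\varepsilon).$$

Without genericity, exit times need not be nearly exponential. Theorem 2 gives their law in all cases.

**Theorem 3 (reversible chains).** Let $P$ be reversible and let $M$ be arbitrary. List the nonzero eigenvalues $\lambda_j$ of $L_J$, and the $\hat\lambda_j$, in increasing order. Then
$$-2h\le\frac1{\lambda_j}-\frac1{\hat\lambda_j}\le h\quad(j\le n),\qquad \lambda_j\ge\frac1h\quad(j>n).$$

**Theorem 4 (optimality).**

1. For every $n\ge1$, the order $\theta_j^{1/n}$ in Theorem 1(c) is attained, including the logarithm.
2. The order $\varepsilon\log(1/\varepsilon)$ in Theorem 2 is attained, already for $|M|=2$.
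3. Without reversibility, the relative eigenvalue error does not tend to zero with $\varepsilon$ uniformly in $|M|$.
4. Neither constant in the two-sided bound of Theorem 3 can be improved.

Theorems 1–4 are the new results. The next two statements connect them to [BEGK]. The first shows that genericity can simply be dropped from its hypotheses.

**Proposition 5.** Let $P$ be reversible and satisfy the two inequalities in (2), with $\delta_*\le1/4$. Then $\varepsilon\le2\delta_*$ and
$$|\mu(x)w_x/\mu(A(x))-1|\le2\delta_* .$$
Hence, as $\delta_*\to0$, the $|M|$ smallest eigenvalues of $L$ are $1+O(\delta_*)$ times those of the Laplacian on $M$ with rates $\mu(x)p_{xy}/\mu(A(x))$.

The second recovers conclusions of the type in [BEGK] at any non-degenerate level, without reversibility. I claim no priority for its qualitative content.

**Corollary 6.** Let $x\in M$ and $J=M\setminus x$. Suppose $hq_x\le\rho\le\rho_0$, where $\rho_0$ is a small absolute constant.

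1. There is $\kappa=(1+O(\theta(\rho)))/\mathbb E_x\tau_J$ such that $\mathbb P_x(\tau_J>t)=(1+O(\theta(\rho)))e^{-\kappa t}$ for all $t\ge0$.
2. Suppose also that $q_y\le\rho q_x$ for all $y\in J$. Then the $|M|$-th smallest eigenvalue of $L$ in modulus is real, simple, and equal to $(1+O(\theta(\rho)))/\mathbb E_x\tau_J$. Its eigenfunction, normalised to be $1$ at $x$, is $H(\cdot,x)+O(\theta(\rho))$.

**Scope.** Like [BEGK], these results are informative when the points of $M$ are reached quickly. The frameworks of [SS, LMS, Be] also allow wells in which no single point is reached quickly, and I do not claim to subsume them there.

## 3. The excursion matrix

Put $D=S\setminus M$ and $K=M\setminus J$. We start with a form of Kac's moment formula.

**Lemma 7.** For $z\in S$ and $r=|\lambda|<1/h$,
$$\bigl|\mathbb E_z(1-\lambda)^{-\tau}-1-\lambda w_z\bigr|\le w_z\,r\,\frac{hr}{1-hr}. \tag{3}$$
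In particular,
$$\mathbb E_z\bigl[e^{\tau/2h}-1\bigr]\le\mathbb E_z\bigl[(1-\tfrac1{2h})^{-\tau}-1\bigr]\le w_z/h. \tag{4}$$

*Proof.* We have $(1-\lambda)^{-\tau}=\sum_{i\ge0}\lambda^i\binom{\tau+i-1}{i}$. Put $c_i(z)=\mathbb E_z\binom{\tau+i-1}{i}$. For $i\ge1$,
$$\binom{\tau+i-1}{i}=\sum_{t=0}^{\tau-1}\binom{(\tau-t)+i-2}{i-1}.$$
The Markov property at time $t$ gives $c_i(z)\le w_z\|c_{i-1}\|$. Hence $c_i(z)\le w_zh^{i-1}$. Summing over $i\ge2$ gives (3), and $\lambda=1/(2h)$ gives (4). ∎

For $|\lambda|<1/h$ put $\zeta=(1-\lambda)^{-1}$, and define the analytic $K\times K$ matrix
$$B(\lambda)_{xy}=w_x^{-1}\bigl(\delta_{xy}-\mathbb E_x[\zeta^\tau;X_\tau=y]\bigr).$$
By Lemma 7, the series $\sum_t\zeta^tP_{DD}^t$ converges, so $I-\zeta P_{DD}$ is invertible. Summing over paths shows that $\operatorname{diag}(w)B(\lambda)$ is the Schur complement of this block in $\zeta(L_J-\lambda)$.

Therefore **the eigenvalues of $L_J$ in $|\lambda|<1/h$ are the zeros of $\det B(\lambda)$, with the same multiplicities.** This is the characterisation in [BEGK, Lemma 4.1], which does not need reversibility.

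Moreover, each null vector $v$ of $B(\lambda)$ extends to an eigenfunction $\phi$ of $L_J$. Optional stopping gives $\phi(z)=Hv(z)+\lambda\,\mathbb E_z\sum_{t<\sigma}\phi(X_t)$. So, if $h|\lambda|\le1/2$,
$$\|\phi-Hv\|\le h|\lambda|\,\|\phi\|\le2h|\lambda|\,\|v\|. \tag{5}$$

A norm bound on $B(\lambda)-(\hat L_J-\lambda)$ is dominated by the fastest rates. To get errors adapted to each scale, we keep track of its structure.

Let $e_y$, $y\in K$, be the unit row vectors of $\mathbb C^K$, and put $e_y=0$ for $y\in J$. For $z\in\mathbb C\setminus\{0\}$, call a matrix a **$\vartheta$-perturbation of $\hat L_J-z$** if its rows are
$$\sum_{y\in M\setminus x}q'_{xy}(e_x-e_y)-ze_x+\xi_x,\qquad |q'_{xy}-q_{xy}|\le\vartheta q_{xy},\quad\|\xi_x\|_1\le\vartheta|z|/2 .$$
Here $q'$ and $\xi$ may be complex. The choice $q'=q$, $\xi=0$ gives $\hat L_J-z$.

**Lemma 8.** If $0<u=h|\lambda|\le1/16$, then $B(\lambda)$ is a $\theta(u)$-perturbation of $\hat L_J-\lambda$. In particular,
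$$\|B(\lambda)-(\hat L_J-\lambda)\|\le\theta(u)\,(2q+|\lambda|/2). \tag{6}$$

*Proof.* Write $r=|\lambda|$, $\theta=\theta(u)$ and $Y=(1-r)^{-\tau}$. Row $x$ of $B(\lambda)$ is
$$w_x^{-1}\,\mathbb E_x\bigl[\zeta^\tau(e_x-e_{X_\tau})\bigr]+w_x^{-1}(1-\mathbb E_x\zeta^\tau)\,e_x. \tag{7}$$
The power series of $\zeta^\tau$ has positive coefficients, so $|\zeta^\tau-1|\le Y-1$. We can therefore split $\zeta^\tau-1=U+V$ with $|U|\le\theta$ and $|V|\le(Y-1-\theta)_+$. Put
$$q'_{xy}=w_x^{-1}\mathbb E_x[1+U;X_\tau=y].$$
Then $|q'_{xy}-q_{xy}|\le\theta q_{xy}$. By (3), the remainder satisfies
$$\|\xi_x\|_1\le2w_x^{-1}\mathbb E_x(Y-1-\theta)_++\tfrac{16}{15}ur .$$

Let $s=1/(2u)$. Bernoulli's inequality gives $Y^s\le(1-\frac1{2h})^{-\tau}$, so $\mathbb E_x[Y^s-1]\le w_x/h$ by (4). By convexity,
$$Y^s-1\ge s(1+\theta)^{s-1}(Y-1-\theta)_+ .$$
Since $\theta\le\log2<1$, we have
$$(s-1)\log(1+\theta)\ge\frac7{16u}\,\theta\log2\ge\log(1/u).$$
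Thus $w_x^{-1}\mathbb E_x(Y-1-\theta)_+\le2u^2/h=2ur$. It follows that $\|\xi_x\|_1\le5.1\,ur\le\theta r/2$. ∎

## 4. Proof of Theorem 1

The next lemma uses the matrix-forest expansion (see [CA]). The use of positive tree weights to obtain relative errors follows O'Cinneide's treatment of stationary distributions [OC].

**Lemma 9.** Let $B$ be a $\vartheta$-perturbation of $\hat L_J-z$. Put $r=|z|$ and $\eta=(1+\vartheta)^k-1$. Then
$$|\det B-\det(\hat L_J-z)|\le\eta\det(\hat L_J+r).$$
Also, each entry of $\operatorname{adj}B-\operatorname{adj}(\hat L_J-z)$ has modulus at most $\eta\det(\hat L_J+r)/r$.

*Proof.* Expand $\det B$ by multilinearity in the rows. A term is specified by a set $R\subset K$ and a map $f:K\setminus R\to M$ without fixed points. Its rows are $-ze_x+\xi_x$ for $x\in R$, and $q'_{xf(x)}(e_x-e_{f(x)})$ for $x\notin R$.

If $f$ has a cycle, these rows are linearly dependent and the term vanishes. Otherwise, iterating $f$ leads each $y\in K$ to a point $\bar f(y)\in R\cup J$. Then $e_y-e_{\bar f(y)}$ is a sum of rows $e_x-e_{f(x)}$. By row operations we may replace each $e_y$ occurring in $\xi_x$ by $e_{\bar f(y)}$. This gives a vector $\xi_x^f$ supported on $R$, with $\|\xi^f_x\|_1\le\|\xi_x\|_1\le\vartheta r$.

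The rows $e_x-e_{f(x)}$, restricted to $K\setminus R$, form a unitriangular matrix in a suitable order. So the term equals
$$\prod_{x\notin R}q'_{xf(x)}\cdot\det\bigl(-ze_x+\xi_x^f\bigr)_{x\in R},$$
where the determinant is $R\times R$. In particular, summing over acyclic $(R,f)$,
$$\det(\hat L_J+r)=\sum_{R,f}r^{|R|}\prod_{x\notin R}q_{xf(x)} .$$

Now write each $q'$ and each remaining row as its unperturbed value plus an error, and expand again. A determinant is at most the product of the $\ell^1$ norms of its rows. Hence the term differs from its unperturbed value by at most $\eta\,r^{|R|}\prod q_{xf(x)}$. Summing proves the first claim.

An entry of the adjugate is the determinant obtained by replacing one row, say row $y$, by a unit vector. The same expansion applies with $y\in R$. That row is now unperturbed, and its norm is at most $1$ in place of $r$. This proves the second claim. ∎

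Put $F(z)=\det B(z)$ and $\hat F(z)=\det(\hat L_J-z)$. For $0<h|z|\le1/16$, Lemmas 8 and 9 give
$$|F(z)-\hat F(z)|\le\eta(z)\,|z|^{k-n}\prod_{i=1}^n(|z|+|\hat\lambda_i|),\qquad\eta(z)=(1+\theta(h|z|))^k-1. \tag{8}$$

**Proof of (a).** Let $\Delta(\lambda)=B(\lambda)-(\hat L_J-\lambda)$, and suppose $4q\le|\lambda|\le1/(32h)$. Then $\|\hat L_J\|\le2q\le|\lambda|/2$. By (6), $\|\Delta(\lambda)\|\le\theta(1/32)|\lambda|<|\lambda|/2$. So $\hat L_J-\lambda+s\Delta(\lambda)$ is invertible on this annulus for all $s\in[0,1]$. By the argument principle, $F$ has as many zeros in $|\lambda|<4q$ as $\hat F$, namely $k$.

**Proof of (b).** Put $z=\lambda$ in (8) and use $F(\lambda)=0$.

**Proof of (c).** Fix a slow $j$ and put $a=\hat\lambda_j$. Call a circle *good* if $|F-\hat F|<|\hat F|$ on it. Consider circles $|z-a|=\rho|a|$ with $0<\rho\le1/2$. On such a circle, $h|z|\le1/16$ and $\theta(h|z|)\le\frac32\theta_j$. Since $k\theta_j\le(n+1)100^{-n}$, this gives $\eta(z)\le3(n+1)\theta_j$.

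Let $\rho_i=\min(1,|\hat\lambda_i-a|/|a|)$. On the circle,
$$|z-\hat\lambda_i|\ge|\rho-\rho_i||a|,\qquad |z|+|\hat\lambda_i|\le3|a|+|z-\hat\lambda_i|.$$
Hence $|z-\hat\lambda_i|/(|z|+|\hat\lambda_i|)\ge|\rho-\rho_i|/4$. By (8), the circle is good if
$$\prod_{i=1}^n\frac{|\rho-\rho_i|}4>3(n+1)\theta_j. \tag{9}$$

By Chebyshev's theorem, a monic polynomial of degree $m$ has modulus at least $2(d/4)^m$ somewhere on $[0,d]$. Take $d=50\theta_j^{1/n}\le1/2$. For some $\rho\in(0,d]$, the left side of (9) is at least $2(50/16)^n\theta_j$, which exceeds $3(n+1)\theta_j$. This gives a good circle of relative radius at most $d$.

Next put $m=m_j$ and $d'=(50^ng^{m-n}\theta_j)^{1/m}$. If $d'\le g/2$, apply Chebyshev's theorem on $[0,d']$ to the $m$ factors with $\rho_i<g$. Each other factor in (9) is at least $g/8$. So for some $\rho\le d'$ the product is at least
$$2(d'/16)^m(g/16)^{n-m}=2(50/16)^n\theta_j,$$
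and we obtain a second good circle. If $d'>g/2$, the first circle already has relative radius at most $1/2<d'/g$.

Do this for every slow $j$, and remove these finitely many circles from $\mathbb C$. Let $\Omega$ be a remaining component that contains a slow $\hat\lambda_j$. It lies inside the circles chosen for every such $j$. For $0\le s\le1$, the function $\hat F+s(F-\hat F)$ has no zero on $\partial\Omega$. By Hurwitz's theorem, $F$ and $\hat F$ have equally many zeros in $\Omega$. Pairing these zeros within each component proves (c).

**Proof of (d).** Here constants depend on $n$ and $g$. We may assume that $\theta_j$ is small, since otherwise the claim is trivial. Put $a=\hat\lambda_j$, $r=|a|$ and
$$Q=r^{k-n-1}\prod_{i=1}^n(r+|\hat\lambda_i|).$$
By (c) and Lemma 8, $B(\lambda_j)$ is a $C\theta_j$-perturbation of $\hat L_J-a$. By Lemma 9, their adjugates differ entrywise by at most $C\theta_jQ$.

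The trace of $\operatorname{adj}(\hat L_J-a)$ is the product of $a'-a$ over the other $k-1$ eigenvalues $a'$ of $\hat L_J$. Since $m_j=1$, each satisfies $|a'-a|\ge\frac g3(r+|a'|)$. So the trace has modulus at least $(g/3)^{k-1}Q/2$, and some column $\hat v$ of this adjugate has $\|\hat v\|\ge Q/C$.

This column is an eigenvector for $a$. The corresponding column $v$ of $\operatorname{adj}B(\lambda_j)$ satisfies $B(\lambda_j)v=0$ and $\|v-\hat v\|\le C\theta_j\|\hat v\|$. Normalise and apply (5). ∎

## 5. Proofs of Theorem 2 and Corollary 6

Coupling the two chains transition by transition would accumulate errors. Instead, we mark excursions so that the marked points form exactly a uniformised reduced chain. We then show that the number of marks by time $t$ is nearly Poisson and nearly independent of that entire chain.

### 5.1. One step

In this subsection only, fix $x\in M$ and let $q$ be any number with $q\ge q_x$ and $\varepsilon=hq\le\varepsilon_0$. Here $\varepsilon_0$ is a small absolute constant. Put $\theta=\theta(\varepsilon)$.

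An *excursion* is a path from $x$ run until time $\tau$. Mark every excursion that ends in $M\setminus x$. Mark those ending at $x$ independently with probability $(q-q_x)w_x/(1-q_xw_x)$. An excursion is then marked with total probability $qw_x$.

Run independent excursions until the first marked one. Let $\alpha$ be the total duration of the unmarked ones. Let $\beta$ be the duration of the marked one and $Z$ its endpoint. Then $\alpha$ is independent of $(\beta,Z)$, and $\mathbb P(Z=y)=q_{xy}/q$ for $y\ne x$.

**Lemma 10.**

1. $\mathbb E(\alpha+\beta)=1/q$ and $\mathbb E(q\beta)^2\le C\theta^2$.
2. There is $\kappa=q(1+O(\theta))$ such that, for all $s\ge0$,
$$\mathbb P(\alpha+\beta>s)=(1+O(\theta))e^{-\kappa s},\qquad\mathbb E\bigl|\mathbb P(\alpha+\beta>s\mid\beta)-e^{-qs}\bigr|\le C\theta e^{-qs/2}.$$
3. There is a function $\Phi_x$ on $[0,\infty)$ with $|\Phi_x(s)-e^{-qs}|\le C\theta e^{-qs/2}$ such that, for all real $s$,
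$$q\,\mathbb E[\alpha-\mathbb E\alpha;\ \alpha\le s]=-\mathbb E[\Phi_x(s-\alpha);\ \alpha\le s].$$

*Proof.* Call a random variable $\chi\ge0$ *short* if $\mathbb Ee^{\chi/4h}\le2/\varepsilon$. Markov's inequality then gives $\mathbb P(q\chi>4\varepsilon(\log(2/\varepsilon)+s))\le e^{-s}$. From this and Jensen's inequality,
$$\mathbb E(q\chi)^2\le C\theta^2,\qquad\mathbb Ee^{2q\chi}\le(2/\varepsilon)^{8\varepsilon}\le1+C\theta. \tag{10}$$
By (4), $\mathbb E[e^{\beta/2h}-1]\le(w_x/h)/(qw_x)=1/\varepsilon$, so $\beta$ is short. Wald's identity gives $\mathbb E(\alpha+\beta)=w_x/(qw_x)$. This proves part 1.

Let $\mathcal U$ be the event that the first excursion is unmarked. Put
$$m=\mathbb E_x[\tau;\mathcal U]=w_x(1-q\mathbb E\beta)=w_x(1+O(\theta)).$$
By (4),
$$\mathbb E_x[\tau^ie^{\tau/4h}]\le Cw_xh^{i-1}\qquad(i=1,2). \tag{11}$$
Thus, for $0\le\kappa\le2q$,
$$\mathbb E_x[e^{\kappa\tau};\mathcal U]=1-qw_x+\kappa m+O(\kappa^2hw_x).$$
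By continuity, this equals $1$ for some $\kappa=q(1+O(\theta))$.

We use the Cramér–Lundberg change of measure. Consider a random walk whose steps $\ell$ have law $\tilde{\mathbb P}(\ell=i)=e^{\kappa i}\mathbb P_x(\tau=i,\mathcal U)$. Let $O_s$ be its overshoot when it first exceeds $s\ge0$. Summing over the number of steps gives
$$\mathbb P(\alpha>s)=e^{-\kappa s}\,\tilde{\mathbb E}e^{-\kappa O_s}.$$
Lorden's inequality [Lo] states that $\tilde{\mathbb E}O_s\le\tilde{\mathbb E}\ell^2/\tilde{\mathbb E}\ell$ for positive i.i.d. steps. By (11), this is at most $Ch$. Hence
$$(1-C\varepsilon)e^{-\kappa s}\le\mathbb P(\alpha>s)\le e^{-\kappa s}.$$
The upper bound also holds for $s<0$. So, for short $\chi$ independent of $\alpha$, and $s\ge0$,
$$(1-C\varepsilon)e^{-\kappa s}\le\mathbb P(\alpha+\chi>s\mid\chi)\le e^{2q\chi}e^{-\kappa s}. \tag{12}$$
Since $|e^{-\kappa s}-e^{-qs}|\le C\theta e^{-qs/2}$, (10) and (12) give
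$$\mathbb E\bigl|\mathbb P(\alpha+\chi>s\mid\chi)-e^{-qs}\bigr|\le C\theta e^{-qs/2}. \tag{13}$$
Taking $\chi=\beta$ in (12) and (13) proves part 2.

For part 3 we size-bias the geometric sum $\alpha$, in the spirit of [PR]. Let $\alpha'$ be a copy of $\alpha$, and let $\ell^*$ have law $\mathbb P(\ell^*=i)=i\,\mathbb P_x(\tau=i,\mathcal U)/m$, with $\alpha,\alpha',\ell^*$ independent. By (11), $\ell^*$ is short.

We have $\mathbb Ez^\alpha=qw_x/(1-\mathbb E_x[z^\tau;\mathcal U])$ and $\mathbb E\alpha=m/(qw_x)$. Differentiating gives
$$\mathbb E[\alpha z^\alpha]=\mathbb E\alpha\cdot\mathbb Ez^{\alpha+\alpha'+\ell^*}.$$
Therefore $\mathbb E[\alpha;\alpha\le s]=\mathbb E\alpha\cdot\mathbb P(\alpha+\alpha'+\ell^*\le s)$. This is the identity in part 3, with
$$\Phi_x(s)=q\,\mathbb E\alpha\cdot\mathbb P(\alpha'+\ell^*>s).$$
The bound on $\Phi_x$ follows from (13) and $q\mathbb E\alpha=1+O(\theta)$. ∎

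### 5.2. Proof of Theorem 2

Now $q=\max_xq_x$ again. By enlarging $C$, we may assume $\varepsilon\le\varepsilon_0$. Fix an integer $t\ge1$, and put $\nu=qt$ and $\theta=\theta(\varepsilon)$.

**Step 1: reduction to a Poisson approximation.** Mark the excursions of $X$ from each point of $M$ as above. Let $T_0=0$, and let $T_n$ be the time at which the $n$-th marked excursion ends. Put $Z_n=X_{T_n}$, write $T_n-T_{n-1}=\alpha_n+\beta_n$ as in §5.1, and let
$$N=\max\{n:T_n\le t\}\le t.$$
Then $\mathcal I_t$ is $(Z_0,\dots,Z_N)$ with immediate repetitions erased.

The chain $Z$ has transition matrix $I-\hat L/q$, and $\hat P=(1-q)I+q(I-\hat L/q)$. So $\hat{\mathcal I}_t$ has the same description, with $N$ replaced by a $\mathrm{Bin}(t,q)$ variable independent of $Z$. That binomial law is within $q\le\varepsilon$ of the Poisson law $\mathrm{Po}_\nu$ in total variation [BHJ, Chapter 1].

Let $\mathcal F_n$ be generated by $(\alpha_i,\beta_i,Z_i)_{i\le n}$, and let $\mathcal G$ be generated by $(\beta_i,Z_i)_{i\ge1}$. It suffices to prove, for every $\mathcal G$-measurable random set $\Gamma\subset\{0,1,\dots\}$, that
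$$\bigl|\mathbb P(N\in\Gamma)-\mathbb E\,\mathrm{Po}_\nu(\Gamma)\bigr|\le C\theta. \tag{14}$$
Given $\mathcal G$, the $\alpha_i$ are independent, and $\alpha_i$ has the law of §5.1 with $x=Z_{i-1}$.

**Step 2: preliminary bounds.** Put
$$s_n=t-T_n,\qquad I_n=\mathbf 1\{T_n\le t\},\qquad W=\sum_{n\ge0}I_ne^{-qs_n/2}.$$
By Lemma 10(2), $\mathbb P(T_{n+1}-T_n>1/q\mid\mathcal F_n)\ge1/4$. So the number of $T_n$ in any fixed interval of length $1/q$ exceeds $i$ with probability at most $(3/4)^i$. Cover $[0,t]$ by such intervals, working backwards from $t$. Minkowski's inequality gives
$$\mathbb E(N+1)^2\le C(1+\nu)^2,\qquad\mathbb EW^2\le C. \tag{15}$$

Let $G_n(s)=\mathbb P(T_{n+1}-T_n>s\mid\mathcal G)$. It depends only on $Z_n$ and $\beta_{n+1}$. Lemma 10(2) gives
$$\mathbb E\bigl[\,|G_n(s)-e^{-qs}|\ \big|\ \mathcal F_n\bigr]\le C\theta e^{-qs/2}\qquad(s\ge0). \tag{16}$$

**Step 3: the Stein–Chen equation.** By [BHJ, Lemma 1.1.1], there is a solution $f$ of
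$$\nu f(n+1)-nf(n)=\mathbf 1_\Gamma(n)-\mathrm{Po}_\nu(\Gamma)\qquad(n\ge0)$$
with $|f|\le C(1+\nu)^{-1/2}$ and $|\nabla f|\le C(1+\nu)^{-1}$. Here $\nabla f(n)=f(n+1)-f(n)$. The solution is $\mathcal G$-measurable. Define
$$A_n=q\sum_{i\le n}\bigl(\alpha_i-\mathbb E[\alpha_i\mid Z_{i-1}]\bigr),\qquad A'_n=q\sum_{i\le n}\bigl(\beta_i-\mathbb E[\beta_i\mid Z_{i-1}]\bigr).$$
Lemma 10(1) gives $qT_n-n=A_n+A_n'$. Hence
$$\nu-N=\bigl(1-q(T_{N+1}-t)\bigr)+A'_{N+1}+A_{N+1}.$$
The difference in (14) equals $\mathbb E[(\nu-N)f(N+1)+N\nabla f(N)]=E_1+E_2+E_3$, where
$$\begin{aligned}E_1&=\mathbb E\bigl[(1-q(T_{N+1}-t))f(N+1)\bigr],\\ E_2&=\mathbb E\bigl[A'_{N+1}f(N+1)\bigr],\\ E_3&=\mathbb E\bigl[A_{N+1}f(N+1)+N\nabla f(N)\bigr].\end{aligned}$$

**Step 4: the term $E_1$.** Decompose according to $N=n$ and condition on $\mathcal G\vee\mathcal F_n$:
$$E_1=\sum_{n\ge0}\mathbb E\Bigl[f(n+1)I_n\Bigl(G_n(s_n)-q\int_{s_n}^\infty G_n(s)\,ds\Bigr)\Bigr].$$
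The inner bracket vanishes if $G_n(s)$ is replaced by $e^{-qs}$. Bound $|f|$ by $C$, then condition on $\mathcal F_n$ and use (16). This gives $|E_1|\le C\theta\,\mathbb EW\le C\theta$.

**Step 5: the term $E_2$.** The process $A'_n$ is an $(\mathcal F_n)$-martingale whose increments have conditional variance at most $C\theta^2$. Also, $N+1$ is a bounded stopping time. By Cauchy–Schwarz and (15),
$$|E_2|\le C(1+\nu)^{-1/2}\bigl(\theta^2\,\mathbb E(N+1)\bigr)^{1/2}\le C\theta .$$

**Step 6: the term $E_3$.** Write $f(N+1)=f(1)+\sum_{n\ge1}\nabla f(n)I_n$. The process $A_n$ is a martingale for the filtration $(\mathcal G\vee\mathcal F_n)$, in which $f$ is known at time $0$. Since $I_n=\mathbf 1\{N+1>n\}$, optional stopping gives
$$\mathbb E[A_{N+1}f(N+1)]=\sum_{n\ge1}\mathbb E[\nabla f(n)I_nA_n].$$
For each $i\le n$, condition on $\mathcal G$ and on all $\alpha_l$ with $l\ne i$. Apply Lemma 10(3) with $s=t-(T_n-\alpha_i)$. Summing over $i$ yields
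$$\mathbb E[\nabla f(n)I_nA_n]=-\sum_{i=1}^n\mathbb E\bigl[\nabla f(n)I_n\Phi_{Z_{i-1}}(s_n)\bigr].$$
On the other hand, $\mathbb E[N\nabla f(N)]=\sum_{n\ge1}n\,\mathbb E[\nabla f(n)I_nG_n(s_n)]$. Therefore
$$E_3=\sum_{n\ge1}\sum_{i=1}^n\mathbb E\Bigl[\nabla f(n)I_n\bigl(G_n(s_n)-\Phi_{Z_{i-1}}(s_n)\bigr)\Bigr].$$
Bound $|\nabla f|$ by $C/(1+\nu)$, and compare both functions with $e^{-qs_n}$ using (16) and Lemma 10(3). By (15),
$$|E_3|\le\frac{C\theta}{1+\nu}\,\mathbb E\sum_nnI_ne^{-qs_n/2}\le\frac{C\theta}{1+\nu}\,\mathbb E[NW]\le C\theta .$$
This proves (14). The last assertion of the theorem follows because its events are determined by the itinerary. ∎

### 5.3. Proof of Corollary 6

Apply Lemma 10(2) with $q=q_x$. Then $\alpha+\beta=\tau_J$, and (1) gives part 1.

For part 2 we have $q=q_x$. Use the matrix $B$ associated with $L$ itself, with no rows deleted. Let $\Pi$ have the same row $x$ as $\hat L/q$, and all other rows zero. Then $\Pi^2=\Pi$, $\Pi$ has rank one, and $\|\Pi\|=2$. Hence
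$$\|(\Pi-z)^{-1}\|\le\frac2{|1-z|}+\frac3{|z|}.$$
By (6), $B(qz)/q=\Pi-z+O(\theta(\rho))$ in norm for $|z|\le4$.

Apply the homotopy argument of Theorem 1(a) on the circles of radius $C\theta(\rho)$ around $0$ and $1$. The determinant has $|M|-1$ zeros inside the first circle and one inside the second. By Theorem 1(a), these account for all the small eigenvalues. The last zero is real by conjugation symmetry.

Its null vector $v$, with $\|v\|=1$, satisfies $zv=\Pi v+O(\theta(\rho))$. So $v_y=O(\theta(\rho))$ for $y\ne x$, and (5) gives the claim about the eigenfunction. ∎

## 6. Reversible chains

**Proof of Theorem 3.** We use the classical splitting into harmonic functions and functions vanishing on $M$. The additional ingredient is the comparison (18) below.

Put $\hat\mu(x)=\mu(x)w_x$. Reversing paths shows that $\mu(x)p_{xy}$ is symmetric, so $\hat X$ is reversible for $\hat\mu$. It also gives $\mu(z)H(z,x)=\mu(x)\mathbb E_x\sum_{t<\tau}\mathbf 1\{X_t=z\}$. Summing over $z$,
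$$\sum_z\mu(z)H(z,x)=\hat\mu(x). \tag{17}$$
Let $\mathcal E(F)=\langle F,LF\rangle_\mu$ and $\hat{\mathcal E}(f)=\langle f,\hat Lf\rangle_{\hat\mu}$. Since $LHf=0$ on $D$ and $LHf=(I-p)f$ on $M$,
$$\mathcal E(Hf+\psi)=\hat{\mathcal E}(f)+\mathcal E(\psi)\qquad\text{whenever }\psi|_M=0 .$$
The Green operator $G=(I-P_{DD})^{-1}$ is self-adjoint in $\ell^2(\mu)$, has nonnegative entries, and satisfies $G1\le h$. Its spectral radius is thus at most $h$, so $\|\psi\|_\mu^2\le h\mathcal E(\psi)$.

For real $f$, the function $H(f^2)-(Hf)^2$ vanishes on $M$. On $D$, its image under $L$ is
$$\gamma(z)=\sum_{z'}P(z,z')\bigl(Hf(z')-Hf(z)\bigr)^2.$$
So it equals $G\gamma$. By (17),
$$0\le\|f\|_{\hat\mu}^2-\|Hf\|_\mu^2=\langle G1,\gamma\rangle_\mu\le2h\,\hat{\mathcal E}(f). \tag{18}$$

From now on all functions vanish on $J$. Let $V_j$ be spanned by $\ker\hat L_J$ and orthogonal eigenvectors for $\hat\lambda_1,\dots,\hat\lambda_j$. For $f\in V_j$, (18) gives
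$$\|Hf\|_\mu^2\ge(1/\hat\lambda_j-2h)\,\mathcal E(Hf).$$
The min–max principle yields $1/\lambda_j\ge1/\hat\lambda_j-2h$.

Conversely, let $F=Hf+\psi$, with $f=F|_M$ orthogonal to $V_{j-1}$ in $\ell^2(\hat\mu)$. By (18) and Cauchy–Schwarz,
$$\|F\|_\mu\le\sqrt{\hat{\mathcal E}(f)/\hat\lambda_j}+\sqrt{h\mathcal E(\psi)}\le\sqrt{(1/\hat\lambda_j+h)\,\mathcal E(F)} .$$
Min–max gives $1/\lambda_j\le1/\hat\lambda_j+h$. Taking $f=0$ gives $\lambda_j\ge1/h$ for $j>n$. ∎

**Proof of Proposition 5.** Each point of $D$ is visited at most $1/b$ times on average before $\tau$. Hence $h\le|S|/b$.

Let $\operatorname{cap}(z,y)=\mu(z)\mathbb P_z(\tau_y<\tau_z)$. For $z\in D$ and $y\in M$, the renewal identity at $z$ gives $\operatorname{cap}(z,y)\ge b\,\mu(z)H(z,y)$. The effective resistance $1/\operatorname{cap}$ satisfies the triangle inequality. So, for distinct $x,y\in M$,
$$\mu(z)\min\{H(z,x),H(z,y)\}\le\frac2b\operatorname{cap}(x,y)\le\frac{2\mu(x)}{ab}.$$
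This holds trivially for $z\in M$ as well. By (17),
$$\mu(x)w_x-\mu(A(x))=\sum_{z\notin A(x)}\mu(z)H(z,x)-\sum_{z\in A(x)}\sum_{y\ne x}\mu(z)H(z,y).$$
There are at most $|S||M|$ summands, each at most $2\mu(x)/(ab)$. This proves the bound on $w_x$. Since $q_x\le|M|/(aw_x)$, we get $\varepsilon\le\delta_*/(1-2\delta_*)\le2\delta_*$.

As $\hat\lambda_j\le2q$, Theorem 3 gives $\hat\lambda_j/\lambda_j=1+O(\delta_*)$. By min–max, replacing the masses $\hat\mu(x)$ by $\mu(A(x))$ changes each $\hat\lambda_j$ by a factor $1+O(\delta_*)$. ∎

## 7. Proof of Theorem 4

Throughout, $J=\emptyset$, and any unassigned transition probability is a holding probability.

**Parts 1 and 2.** Let $M=\{1,\dots,k\}$ with $k=n+1$. Constants here may depend on $n$. Choose a real matrix $\mathsf N$ with $\mathsf N\mathbf 1=0$ that acts on $\mathbf 1^\perp$ as a single nilpotent Jordan block. For small $s>0$,
$$\mathsf A=\tfrac14\bigl(I-k^{-1}\mathbf 1\mathbf 1^{\top}+s\mathsf N\bigr)$$
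has zero row sums, diagonal entries below $1/4$, and off-diagonal entries $-a_{xy}<0$.

We have $\det(\mathsf A-z)=-z(\frac14-z)^n$, and $\mathsf A-\frac14$ has rank $k-1$. So $\operatorname{adj}(\mathsf A-\frac14)=vu^\top\ne0$, where $v$ is a nonconstant eigenvector. Relabel so that $u_1\ne0$ and $v_1\ne v_2$.

Put $\delta=2^{-\ell}$ and add states $o_1,\dots,o_\ell$. From $o_i$, go to $1$ or to $o_{i+1}$ with probability $1/2$ each, where $o_{\ell+1}=2$. Let $w_1=(1-2a_{12}(1-\delta))^{-1}$ and $w_x=1$ for $x\neq1$. Set $P(1,o_1)=a_{12}w_1$, and set $P(x,y)=\delta a_{xy}w_x$ for distinct $x,y\in M$ with $(x,y)\ne(1,2)$.

These $w_x$ are indeed the mean excursion lengths, and
$$\hat L=\delta\mathsf A,\qquad 1\le h\le2,\qquad\varepsilon\asymp\delta.$$
An excursion from $1$ to $2$ takes exactly $\ell+1$ steps. All other excursions between distinct points take one step. By (3) and (7), for bounded $z$,
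$$\delta^{-1}B(\delta z)=\mathsf A-z+\delta\ell\,z\,a_{12}\,e_1^\top(e_1-e_2)+O(\delta).$$
Its determinant is
$$-z(\tfrac14-z)^n+\delta\ell\,c(z)+O(\delta),$$
where $c$ is a fixed polynomial with $c(\frac14)=\frac14a_{12}u_1(v_1-v_2)\ne0$.

As $\ell\to\infty$, the nonzero small eigenvalues $\lambda=\delta z$ satisfy $z\to1/4$, by Theorem 1. Hence $|z-\frac14|^n\asymp\delta\ell\asymp\theta(h\delta/4)$. This proves part 1.

Started at $1$, the itinerary $\mathcal I_\ell$ cannot begin with $(1,2)$. But $\hat{\mathcal I}_\ell$ does so with probability asymptotic to $a_{12}\delta\ell\asymp\varepsilon\log(1/\varepsilon)$. This proves part 2.

**Part 3.** Let $M=\{1,\dots,k\}$ with $k\ge3$, let $S=M\cup\{*\}$, and fix $0<\delta\le1/256$. Set
$$P(i,i+1)=\tfrac\delta2\ \ (i<k),\qquad P(i,1)=\tfrac\delta2\ \ (1<i<k),$$
$$P(k,*)=1,\qquad P(*,1)=\delta,\qquad P(*,k)=1-\delta .$$
Then $h=2$ and $\varepsilon=2\delta$. Also $\hat L=\delta(I-\mathsf K)$, where $\mathsf K$ sends $i$ to $1$ or to $\min(i+1,k)$ with probability $1/2$ each. All rows of $\mathsf K^{k-1}$ are equal, so every $\hat\lambda_j$ equals $\delta$.

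In $L-\delta$, row $i<k$ is $-\frac\delta2(e_1+e_{i+1})$. Eliminating $*$, with pivot $1-\delta$, turns row $k$ into $-\delta(e_k+e_1/(1-\delta))$. Subtracting twice row $k-1$ leaves $-\delta^2e_1/(1-\delta)$. Thus
$$|\det(L-\delta)|=\delta^2(\delta/2)^{k-1}.$$
The zero eigenvalue contributes a factor $\delta$, and the one large eigenvalue a factor at most $2$. So some nonzero small eigenvalue satisfies
$$|\lambda/\delta-1|\ge\tfrac12(\delta/2)^{1/(k-1)}.$$
The right side tends to $1/2$ as $k\to\infty$ with $\varepsilon$ fixed.

**Part 4.** For the upper constant, take $S=\{1,2,*\}$ and $M=\{1,2\}$, with
$$P(1,2)=P(2,1)=\tfrac12,\qquad P(2,*)=\delta,\qquad P(*,2)=1/\ell .$$
This chain is reversible. As $\delta\to0$, we have $h\to\ell$, $\lambda_1\to1/\ell$ and $\hat\lambda_1\to1$. Hence $1/\lambda_1-1/\hat\lambda_1\to\ell-1$.

For the lower constant, take $S=\{-\ell,\dots,\ell\}$ and $M=\{\pm\ell\}$. From $0$, go to $\pm1$ with probability $1/2$ each. Elsewhere, step towards $0$ with probability $\delta$, and otherwise step away from $0$, holding at $\pm\ell$. This chain is reversible, and $h\to\ell$ as $\delta\to0$.

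The odd eigenfunctions correspond to the chain on $\{1,\dots,\ell\}$ killed at $0$. One of its Dirichlet eigenvalues tends to $0$, and by Theorem 3 it is $\lambda_1$. The other $\ell-1$ tend to $1$. The trace of its Green matrix equals $\mathbb E_\ell\tau_0$, because a path from $\ell$ to $0$ visits every site. Hence
$$1/\lambda_1=\mathbb E_\ell\tau_0-(\ell-1)+o(1).$$
By (1) and symmetry,
$$1/\hat\lambda_1=\tfrac12\mathbb E_\ell\tau_{-\ell}=\mathbb E_\ell\tau_0+\mathbb E_0\tau=\mathbb E_\ell\tau_0+\ell+o(1).$$
So $1/\lambda_1-1/\hat\lambda_1\to-(2\ell-1)$. Letting $\ell\to\infty$ in both examples completes the proof. ∎
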